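\documentclass[fleqn]{elsart}

\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\g{\gamma}
\def\e{\varepsilon}
\def\s{\sigma}
\def\p{\partial}
\def\cE{{\cal E}}
\newcommand{\Eq}[1]{(\ref{#1})}

\begin{document}

\begin{frontmatter}

\title{The axial condensate of superconducting loop quantum gravity and the cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the cosmological constant is exponentially suppressed in the ground state of the two-dimensional Fermi system which Alexander and Calcagni associated with degenerate loop quantum gravity, once that system is defined on a lattice. The axial condensate, whose sign and size had been assumed, is computed without mean-field approximation and with explicit error bounds. For a deformation parameter $\lambda$ of either sign and lattice spacing $\e\ll|\lambda|$, the line average of $\ln(\Lambda_0/\Lambda)$ is asymptotic to $\kappa|\lambda|/\e$. Here $\kappa=0.3983\ldots$ for the shortest-range four-fermion model, and $1/3<\kappa<1$ for an infinite family of other regularizations. The ground state is spin-polarized and gapless. A Bardeen--Cooper--Schrieffer state of opposite-spin pairs gives no suppression.
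\end{abstract}

\end{frontmatter}

The observed cosmological constant is $\Lambda\sim10^{-120}$ in reduced Planck units, but its logarithm is only about $-276$. A theory in which $\ln\Lambda$ is the dynamical quantity could therefore reduce the hierarchy to a number of moderate size. However, an exponential can be large as easily as small. Such a theory explains nothing until the sign and size of the exponent are obtained from its dynamics.

Does the vacuum select the small value? Alexander and Calcagni \cite{AC,SC} proposed that, in a degenerate sector of loop quantum gravity, $\Lambda=\Lambda_0\exp(-j^{5z})$, where $\Lambda_0=O(1)$ and $j^{5z}$ is the axial current of a fermion made of connection components. They supposed that $\langle j^{5z}\rangle$ is positive and of order $10^2$, and appealed to an analogy with Bardeen--Cooper--Schrieffer (BCS) theory \cite{BCS}. Here we compute this condensate. We take from \cite{AC} the field equation, the form of $\Lambda$, and the fermionic quantization, and we regularize the model on a lattice. We then prove that the ground state polarizes in the direction which lowers $\Lambda$, and we find the exponent exactly in the limit of a fine lattice. The cause is the negative energy of the Dirac sea, and no BCS gap is involved.

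In the Ashtekar formalism \cite{ash86}, gravity is described by a connection $A^i_\alpha$, with magnetic field $B^{\alpha i}$, and a conjugate triad $E^\alpha_i$. The scalar constraint $\epsilon_{ijk}E^i\cdot E^j\times(B^k+\Lambda E^k/3)=0$ is formally solved by the Chern--Simons state \cite{kod90}, which in the conventions of \cite{AC} is
\be
\Psi_{\rm CS}={\cal N}\exp\left(\frac{k}{4\pi}\int Y_{\rm CS}\right),\qquad k=\frac{6\pi}{\Lambda}\,,
\ee
with $Y_{\rm CS}$ the Chern--Simons form. Much has been learned about this state since \cite{AC}. It has been extended to fermionic matter \cite{ADHK} and given a contour definition \cite{AB}. The cosmological constant has been made conjugate to a clock \cite{AMS,AH}, and large gauge transformations have been shown to quantize $1/\Lambda$ at fixed $\theta$ angle \cite{ABH}. These results leave the size of $\Lambda$ free. Four-fermion condensates have also been used to shift the vacuum energy \cite{AV,pop,ABY} or to generate an axial current \cite{cap}, in mean-field or factorization approximations. To our knowledge, the condensate required in \cite{AC} has not been computed.

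Let us state the model. In Jacobson's sector \cite{jac96} the triad has rank one and defines lines, taken along $z$. The transverse components $\psi=(iA^1_1,A^1_2,A^2_1,iA^2_2)^T$ obey a massless Dirac equation on each line. After the deformation $\Lambda\to\Lambda(A)$, and with $\psi$ treated as an anticommuting Majorana field, $\psi=-i\g^y\psi^*$, the equations proposed in \cite{AC} are
\begin{align}
&\g^0\dot\psi+\g^z\p\psi+im\psi=0\,,\qquad m=-2i\lambda\,\bar\psi\g^5\p\psi\,,\label{eom}\\
&\Lambda=\Lambda_0\,e^{-\lambda j}\,,\qquad j\equiv j^{5z}=\bar\psi\g^5\g^z\psi\,,\label{lam}
\end{align}
where $\p\equiv\p_z$. We have restored the strength $\lambda\neq0$ of the deformation, which is a length and is set to 1 in \cite{AC}. The same $\lambda$ appears in both equations because the mass term comes from $\delta\ln\Lambda/\delta A$. It also absorbs the normalization of $\psi$. The quantity we shall determine is
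\be
\bar\Lambda\equiv\Lambda_0\,e^{-\lambda\bar\jmath}\,,
\ee
where $\bar\jmath$ is the average of $j$ along the line. Thus $\bar\Lambda$ is the geometric mean of $\Lambda$, and $\langle\bar\jmath\rangle=\langle j^{5z}\rangle$ in a homogeneous state.

Signs are essential, so we work in components. A real rotation, which preserves the Majorana condition, leads from the Dirac basis to the chiral one,
\be
\g^0=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\g^\alpha=\begin{pmatrix}0&\s^\alpha\\-\s^\alpha&0\end{pmatrix},\qquad
\g^5=\begin{pmatrix}-1&0\\0&1\end{pmatrix}.\nonumber
\ee
There a Majorana field has the form $\psi=(-L^\dagger,R,R^\dagger,L)^T$, and $\bar\psi=(R,L^\dagger,-L,R^\dagger)$. Define $\Phi=L^\dagger R$, $S=\Phi+\Phi^\dagger$, and $\Pi=i(\Phi-\Phi^\dagger)$. Direct multiplication gives $\bar\psi\g^5\p\psi=\p(\Phi^\dagger-\Phi)$ and
\be\label{bil}
j=2(R^\dagger R+L^\dagger L)\,,\qquad \bar\psi\psi=2S\,,\qquad m=2\lambda\,\p\Pi\,.
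\ee
Equation \Eq{eom} becomes $i\dot R=-i\p R+mL$ and $i\dot L=i\p L+mR$, and the free energy density is
\be
h=-\tfrac i2(R^\dagger\p R-\p R^\dagger R)+\tfrac i2(L^\dagger\p L-\p L^\dagger L)\,.\nonumber
\ee
Since the fields anticommute, $\Phi\p\Phi=0$ and $\Phi^\dagger\p\Phi=-R^\dagger R\,\p L^\dagger L-L^\dagger L\,R^\dagger\p R$. Moreover, $R^\dagger R$ times the first term of $h$ vanishes, as does $L^\dagger L$ times the second. Hence
\be\label{fierz}
S\p\Pi=-\Pi\p S=i(\Phi^\dagger\p\Phi-\p\Phi^\dagger\Phi)=jh\,,\qquad j^2h=0\,.
\ee
The Hamiltonian built from the self-interacting mass term can then be written in three equal forms,
\be\label{H}
H=\int dz\left(h+\tfrac12mS\right)=\int dz\,(1+\lambda j)\,h=\int dz\,\frac{\Lambda_0}{\Lambda}\,h\,.
\ee
With canonical brackets for $R$ and $L$, this generates every term of Eq.~\Eq{eom} except the monomials $R^\dagger\p L\,L$ in $mL$ and $L^\dagger\p R\,R$ in $mR$. No local Hamiltonian can generate those, because a product of two $R^\dagger$ and two $L$ with a single derivative vanishes. We therefore take Eq.~\Eq{H} as the Hamiltonian of the model. Another positive coefficient in place of $1/2$ would only rescale the coupling $g$ introduced below.

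The last form in Eq.~\Eq{H} suggests the mechanism. The free energy density is weighted by the local Chern--Simons level $k\propto1/\Lambda$. Since the Dirac sea has negative energy, the system can lower its energy by lowering $\Lambda$. This recalls the Euclidean argument of Baum and Hawking \cite{BH}, where the action is proportional to $-1/\Lambda$. Here, however, $j$ and $h$ are made of the same fermions. A large $j$ fills the band and blocks the motion which makes $h$ negative, so the outcome is a many-body problem.

The interaction $jh$ is a sum of current--stress tensor products, of the kind studied in \cite{gui}. It is not renormalizable by power counting, and a regulator is part of the definition of the model. We use staggered fermions \cite{KS} on a closed line of $N$ sites with spacing $\e$, where $N$ is a multiple of 4. With $\{c_n,c^\dagger_{n'}\}=\delta_{nn'}$, let
\be
X_n=c_n^\dagger c_{n+1}+c_{n+1}^\dagger c_n\,,\qquad s_n=\tfrac12[c_n^\dagger,c_n]\,,\qquad u_n=\sum_{d=1}^rw_d\,(s_{n-d}+s_{n+1+d})\,.\nonumber
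\ee
Thus $s_n=1/2$ on an occupied site and $s_n=-1/2$ on a hole. The operator $u_n$ smears $s$ over a window of $2r$ sites around the bond $(n,n+1)$. The range $r\geq1$ and the profile are arbitrary, subject to $w_1>\dots>w_r>0$ and $\sum_dw_d=1/2$. The two sites of the bond are omitted because $X_n(s_n+s_{n+1})=0$. Note that $[X_n,u_n]=0$ and $\|X_n\|=1$. The last two forms of Eq.~\Eq{H} lead to inequivalent quantum Hamiltonians, and we treat both:
\begin{align}
H_4&=-\frac1{2\e}\sum_nX_n\,(1+gu_n)\qquad(r=1)\,,\label{H4}\\
H_{\rm e}&=-\frac1{2\e}\sum_nX_n\,e^{gu_n}\qquad\qquad(\text{any }r)\,.\label{He}
\end{align}
The first is strictly a four-fermion model. The second contains the exponential of a self-adjoint operator, as $\Lambda$ itself does.

To fix $g$, including its sign, substitute $c_n=\sqrt\e\,[i^nR(n\e)+(-i)^nL(n\e)]$ with smooth Grassmann fields. Then $s_n=\e[j/2+(-1)^nS]$. Expanding about the midpoint of the bond,
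\begin{align}
X_n&=-2\e^2h+2(-1)^n\e\,\Pi+\dots,\nonumber\\
s_{n-d}+s_{n+1+d}&=\e j-(-1)^{n+d}(2d+1)\,\e^2\p S+\dots,\nonumber
\end{align}
where each term has relative corrections $O(\e^2)$. Alternating terms drop out of the sum over $n$. By Eq.~\Eq{fierz}, the rest of $X_nu_n$ is $-2\e^3Z\,jh$, with
\be
Z=\sum_dw_d\left[1-(-1)^d(2d+1)\right]=4\sum_{i\geq1}i\,(w_{2i-1}-w_{2i})>0\nonumber
\ee
and $w_d\equiv0$ for $d>r$. Both Hamiltonians thus reproduce Eq.~\Eq{H} through quartic order if
\be\label{g}
g=\frac{\lambda}{Z\e}\qquad(Z=2\ \text{for}\ r=1)\,.
\ee
A term of $H_{\rm e}$ with $2p\geq6$ fields needs at least $2p-4$ derivatives to be nonzero. It is of order $\e^{-2}g^{p-1}\e^{3p-4}\propto\e^{2p-5}$ and disappears as $\e\to0$. So all these models have the classical limit \Eq{H}.

The fraction $\rho$ of sites that are holes commutes with both Hamiltonians, and
\be\label{lr}
\bar\jmath=\frac2{N\e}\sum_ns_n=\frac{1-2\rho}\e\,,\qquad \ln\frac{\Lambda_0}{\bar\Lambda}=\frac\lambda\e\,(1-2\rho)\,.
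\ee
The ground state is sought among all values of $\rho$, with no chemical potential. The map $c_n\to(-1)^nc_n^\dagger$ preserves $X_n$ and reverses $s_n$. It therefore exchanges the models with $\lambda$ and $-\lambda$ while preserving $\lambda\bar\jmath$, and we may assume $\lambda>0$. Below, $O(1)$ and $o(1)$ refer to $N\to\infty$ at fixed couplings, uniformly in the state.

At large $g$ the largest hopping amplitude occurs when the whole window is occupied. We first study the auxiliary open-chain operator
\be
K=-\sum_{n=1}^{N-1}X_nP_n\,,
\ee
where $P_n$ projects on configurations in which all sites $n-d$ and $n+1+d$, $1\leq d\leq r$, that lie in $[1,N]$ are occupied. Isolated holes then move as hard rods. The reduction of such rods to free fermions, and their optimal density, are known \cite{gom,ABa}, as is the relation between hard rods and current bilinears \cite{CD,jia}. We need a stronger statement, namely a bound on $\rho$ in every low-energy state of the full Fock space, including states with clusters of holes. This will let us pass from $K$ to Eqs.~\Eq{H4} and \Eq{He} at finite coupling and infinite volume.

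Consider $M$ fermions hopping with unit amplitude on an open chain of $D-1$ sites. The extreme eigenvalues are $\pm\omega$, where $\omega=2\sum_{a=1}^M\cos(\pi a/D)$. Comparing this monotonic sum with an integral gives
\be\label{free}
\frac{2D}\pi\sin x-4\leq\omega\leq\frac{2D}\pi\sin x\,,\qquad x=\frac{\pi M}D\in[0,\pi)\,.
\ee
Let $x_r$ be the unique root in $(0,\pi/2)$ of $\tan x=x+\pi/r$, and set
\be\label{const}
e_r=\frac{2\sin x_r}{\pi+rx_r}\,,\qquad\rho_r=\frac{x_r}{\pi+rx_r}\,,\qquad\kappa_r=1-2\rho_r\,.
\ee
The line $e_r(\pi+rx)/2$ is tangent to $\sin x$ at $x_r$. With $\ell\equiv D+rM=D(\pi+rx)/\pi$, Taylor's formula yields
\begin{align}
\Delta&\equiv e_r\ell-\frac{2D}\pi\sin x
=\frac{2D}\pi(x-x_r)^2\int_0^1dv\,(1-v)\sin[(1-v)x_r+vx]\nonumber\\
&\geq\frac{2D}{3\pi}(x-x_r)^2\sin x_r\,.\label{Del}
\end{align}
In the last step we used concavity, by which the sine in the integrand is at least $(1-v)\sin x_r$. Also $M-\rho_r\ell=(D/\pi)(1-r\rho_r)(x-x_r)$, with $0<1-r\rho_r<1$ and $D\leq\ell$. Therefore
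\be\label{seg}
\omega\leq e_r\ell-\Delta\,,\qquad\Delta\geq0\,,\qquad(M-\rho_r\ell)^2\leq\frac{3\,\ell\Delta}{2\pi\sin x_r}\,.
\ee

Let us go back to $K$. Call a hole mobile if no other hole lies within distance $r$ of it, and frozen otherwise. A hop is allowed by $P_n$ exactly when the moving hole is mobile both before and after it. Hence the positions of the $N_0$ frozen holes are conserved, and so is the number of mobile holes between consecutive frozen ones. These data split $K$ into blocks, on each of which $\rho$ is fixed.

Add two fictitious frozen holes at $-r$ and $N+r+1$, which reproduce the ends of the chain. A block then consists of $N_0+1$ independent segments, whose lengths $l$ add up to $N+2r+1$. In a segment with $M\geq1$ mobile holes, all $M+1$ distances between successive holes are at least $r+1$. Shortening each of them by $r$ gives the free problem above, with $D=l-r(M+1)$ and $\ell=l-r$. For $M=0$ we set $\ell=D=\max(l-r,0)$ and $x=0$, so that Eq.~\Eq{seg} still holds.

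The first segment has $\ell=l-r$, and each of the others has $\ell\leq l-1$. With $N'=N+r+1$, it follows that $U\equiv N'-\sum\ell\geq N_0$, where sums run over segments. By Eq.~\Eq{seg}, on the block ${\cal B}$ under consideration
\be\label{Kb}
K\geq-(e_r-\eta_{\cal B})N'\,,\qquad\eta_{\cal B}N'\equiv e_rU+\sum\Delta\geq0\,.
\ee
The number of holes obeys $\rho N-\rho_rN'=(N_0-\rho_rU)+\sum(M-\rho_r\ell)$. The first bracket is at most $U\leq\eta_{\cal B}N'/e_r$ in modulus. The sum is bounded by Eq.~\Eq{seg} and the Cauchy--Schwarz inequality, using $\sum\ell\leq N'$ and $\sum\Delta\leq\eta_{\cal B}N'$. The result is
\be\label{dr}
|\rho N-\rho_rN'|\leq N'\delta_r(\eta_{\cal B})\,,\qquad\delta_r(\eta)\equiv\frac\eta{e_r}+\sqrt{\frac{3\eta}{2\pi\sin x_r}}\,.
\ee
The function $\delta_r$ is increasing and concave, so Eqs.~\Eq{Kb} and \Eq{dr} can be averaged over blocks with Jensen's inequality. For any state, pure or mixed,
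\be\label{stab}
\langle K\rangle\leq-(e_r-\eta)N+O(1)\quad\Longrightarrow\quad\langle|\rho-\rho_r|\rangle\leq\delta_r(\eta)+o(1)\,.
\ee
Finally, let $\chi$ be the lowest state of the block with $N_0=0$ and $M=\lfloor\rho_rN'\rfloor$. There $\ell=N'$ and $x-x_r=O(1/N)$. The lower bound in Eq.~\Eq{free} and the equality in Eq.~\Eq{Del} give
\be\label{trial}
\langle\chi|K|\chi\rangle\leq-e_rN+O(1)\,.
\ee

We now apply these estimates to the two Hamiltonians. Let $\cE_0$ be the ground-state energy of either one, and consider any state with
\be\label{low}
\langle H\rangle\leq\cE_0+\beta\,\frac N{2\e}\,,\qquad\beta\geq0\,.
\ee
For $H_{\rm e}$, the amplitude $e^{gu_n}$ equals $e^{g/2}$ if the window is full and is at most $e^{g/2}e^{-gw_r}$ otherwise. Only $2r+1$ terms are affected by opening the ring. Thus $2\e H_{\rm e}=e^{g/2}(K+V)$, with $\|V\|\leq Ne^{-gw_r}+2r+1$. Bounding $\cE_0$ by the energy of $\chi$, we get
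\be
\langle K\rangle\leq\langle\chi|K|\chi\rangle+2\|V\|+\beta Ne^{-g/2}\,.\nonumber
\ee
So the hypothesis of Eq.~\Eq{stab} holds with
\be\label{etae}
\eta=2e^{-gw_r}+\beta e^{-g/2}\qquad\text{for }H_{\rm e}\,.
\ee

The four-fermion model needs more care. For $r=1$, $u_n$ takes the values $\pm1/2$ and $0$. Let $T_\pm$ and $T_0$ be the corresponding parts of $\sum_{n=2}^{N-2}X_n$. Up to boundary terms of norm $O(1)$, we have $T_+=-K$ and
\be\label{dec}
-2\e H_4=\left(\frac g2-1\right)(T_+-T_-)+2T_++T_0\,.
\ee
The leading term has amplitudes of equal modulus on full and empty backgrounds, so it does not choose the sign of $\bar\jmath$. The choice is made by $2T_+$, but the norm of $T_0$ is of the same order. We must show that $\langle T_0\rangle$ is small.

For this we use the domain-wall variables familiar from the folded XXZ chain $T_++T_-$ \cite{ZF,poz}. For $1\leq n\leq N-1$, let $\s_n=1$ if $s_n\neq s_{n+1}$ and $\s_n=0$ otherwise. A configuration is specified by $s_1$, which none of the $T$'s changes, and by the string $\s$. On $(\s_{n-1},\s_n,\s_{n+1})$, the operator $T_++T_-$ acts as $110\leftrightarrow011$, while $T_0$ acts as $010\leftrightarrow111$.

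If the string has $Q$ zeros, they divide it into $Q+1$ runs of ones, possibly empty. The move $110\leftrightarrow011$ transfers two ones between adjacent runs. It conserves $Q$ and the parity of each run, and hence the number $W$ of odd runs. Replace each zero by an empty site and each run of length $a$ by $\lfloor a/2\rfloor$ particles. At fixed $s_1$, $Q$, and parities, $T_++T_-$ becomes free hopping of $M$ particles on $M+Q$ sites, where $2M+Q+W=N-1$. This is the problem \Eq{free} with $D=M+Q+1$ and $\ell=D+M=N-W$. The largest eigenvalue of a real symmetric matrix cannot decrease when its entries are replaced by their moduli. So Eq.~\Eq{seg} gives the operator inequality
\be\label{fold}
T_+-T_-\leq e_1(N-W)\,.
\ee

Next, let $p_n$ be the probability of the pattern $010$ centred at $n$. The $n$th term of $T_0$ connects this pattern to another one, so by Cauchy--Schwarz its expectation value is at most $2\sqrt{p_n}$. Each occurrence of $010$ is a distinct odd run, so $\sum_np_n\leq\langle W\rangle$ and
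\be\label{T0}
\langle T_0\rangle\leq2\sqrt{N\langle W\rangle}\,.
\ee
In the trial state $\chi$ no two holes are adjacent, whereas every move in $T_0$ or $T_-$ starts or ends with adjacent holes. Both operators thus have zero expectation value in $\chi$, and $-2\e\cE_0\geq(g/2+1)e_1N-O(1)$. Combining this with Eqs.~\Eq{low} and \Eq{dec}--\Eq{T0}, for $g>2$ we obtain
\begin{align}
2\langle T_+\rangle&\geq(2e_1-\beta)N+\left(\frac g2-1\right)e_1\langle W\rangle-2\sqrt{N\langle W\rangle}-O(1)\nonumber\\
&\geq\left[2e_1-\beta-\frac2{(g-2)e_1}\right]N-O(1)\,,\nonumber
\end{align}
where the second line follows by minimizing over $\langle W\rangle$. The hypothesis of Eq.~\Eq{stab} therefore holds with
\be\label{eta4}
\eta=\frac1{(g-2)e_1}+\frac\beta2\qquad\text{for }H_4\,.
\ee

Together with Eq.~\Eq{lr}, this proves our main result. \emph{Let $\lambda$ have either sign. Take $H_{\rm e}$ with any range and decreasing profile, or $H_4$ with $|g|>2$. Then every state satisfying Eq.~\Eq{low} obeys}
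\be\label{main}
\left\langle\left|\frac\e{|\lambda|}\ln\frac{\Lambda_0}{\bar\Lambda}-\kappa_r\right|\right\rangle\leq2\,\delta_r(\eta)+o(1)\,,
\ee
\emph{where $\kappa_r$ and $\delta_r$ are defined in Eqs.~\Eq{const} and \Eq{dr}, and $\eta$ is given by Eq.~\Eq{etae} or \Eq{eta4} with $|g|=|\lambda|/(Z\e)$ in place of $g$.}

Since $\bar\Lambda$ is conserved, the ground space has a basis of its eigenstates, and Eq.~\Eq{main} applies to each of them with $\beta=0$. It follows that \emph{in every ground state, as $N\to\infty$,}
\be\label{res}
\langle\bar\Lambda\rangle=\Lambda_0\exp\left[-(\kappa_r+\zeta)\frac{|\lambda|}\e\right],\qquad|\zeta|\leq2\,\delta_r(\eta)+o(1)\,.
\ee
On a fine lattice the bound $2\delta_r(\eta)$ falls as $e^{-|g|w_r/2}$ for $H_{\rm e}$ and as $|g|^{-1/2}$ for $H_4$. No sign has to be chosen by hand, because reversing the deformation also reverses the condensate.

The constant $\kappa_r$ depends on the range of the regulator but not on its profile. From $x_r<\pi/2$ we get $r/(r+2)<\kappa_r<1$, so it varies by less than a factor of three over the whole family. At $r=1$ the two Hamiltonians give the same value,
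\be
\kappa_1=\frac{2\pi}y-1=0.3983\ldots,
\ee
where $y=\pi+x_1=4.4934\ldots$ is the first positive root of $\tan y=y$. In this case $e_1\simeq0.4345$ and $\sin x_1\simeq0.9761$. For $H_{\rm e}$, the ratio $|\lambda|/\e=694$ gives $\ln(\Lambda_0/\bar\Lambda)\simeq276.4$, which is the observed hierarchy, and the correction to $694\,\kappa_1$ is below $10^{-30}$. For $H_4$ and $|\lambda|/\e\geq10^3$ we have $|g|\geq500$ and $2\delta_1<0.117$. The exponent then exceeds 281, so $\bar\Lambda<10^{-120}\Lambda_0$.

The parameter $\beta$ shows how far the result survives perturbations. If an arbitrary Hermitian operator $H'$ is added to $H$, the new ground state satisfies Eq.~\Eq{low} with $\beta=4\e\|H'\|/N$. Bounded interactions at the nodes of a finite network of long lines, such as those envisaged in \cite{AC}, give $\beta\to0$ and do not change the bound \Eq{main}. A thermal state at temperature $T$ has entropy at most $N\ln2$, so it satisfies Eq.~\Eq{low} with $\beta=2\e T\ln2$. For $H_4$ the bound is useful when $\beta$ is small. For $H_{\rm e}$ it is enough that $\beta\ll e^{|g|/2}$. In that case the suppression survives a temperature of order $1/\e$, and any finite set of local counterterms of that size, including one linear in $j$ with the adverse sign.

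The ground state differs from the BCS state suggested in \cite{AC} in two ways. First, $j=-\psi^\dagger\,{\rm diag}(\s^z,\s^z)\,\psi$ is proportional to the spin density along the line. Any state obtained from the perturbative vacuum by adding pairs with opposite spin along the line has $\bar\jmath=0$, and hence $\bar\Lambda=\Lambda_0$. For such a state the left-hand side of Eq.~\Eq{main} equals $\kappa_r$. At large $|g|$ this keeps $\beta$ away from zero, so the state lies an extensive energy above the vacuum.

Second, there is no mass gap at any coupling, as the twist argument of \cite{LSM,YOA} shows. Let ${\cal U}=\exp(2\pi i\sum_nn\,c_n^\dagger c_n/N)$. Both Hamiltonians obey
\be
{\cal U}^\dagger H{\cal U}+{\cal U}H{\cal U}^\dagger=2\cos(2\pi/N)\,H\,.\nonumber
\ee
If $\Omega$ is a ground state of definite momentum and density, one of the states ${\cal U}^{\pm1}\Omega$ has energy within $2\pi^2|\cE_0|/N^2=O(1/N)$ of $\cE_0$. Its momentum differs from that of $\Omega$ by $\pm2\pi(1-\rho)/\e=\pm(\pi/\e+\pi\bar\jmath)$. The empty and full chains have zero energy while $\cE_0<0$, so $0<\rho<1$ and this state is orthogonal to $\Omega$. The offset $\pi/\e$ is the lattice momentum carried by $\Phi$. In continuum language, the soft excitation therefore has momentum $q=\pi|\bar\jmath|$, and at large $|g|$
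\be
\bar\Lambda=\Lambda_0\,e^{-|\lambda|q/\pi}\,.
\ee
This relation takes the place of the proposed identification of $\Lambda$ with a gap.

We have established the condensate assumed in \cite{AC}, within the lattice models \Eq{H4} and \Eq{He}. This does not solve the cosmological constant problem. The form \Eq{lam} and the fermionic statistics of the connection are still hypotheses, as is the identification of the fermionic vacuum with a deformed Chern--Simons state. The ratio $|\lambda|/\e\sim10^3$ is an input. We have not shown that every regulator gives a suppression, nor have we treated vacuum energy which adds to $\Lambda$ outside the deformation. Also, Eq.~\Eq{res} concerns the geometric mean along the line, and does not bound the fluctuations of $\Lambda$ on single sites. The next step is to derive the weight $1/\Lambda$ in Eq.~\Eq{H}, and the ratio $|\lambda|/\e$, from the dynamics of spin networks.

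\end{document}
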